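\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dc}{\mathrm{D}^{\mathrm{b}}_{c}}
\newcommand{\Dfd}{\mathrm{D}_{\mathrm{fd}}}
\newcommand{\ms}{\mathrm{SS}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Cone}{Cone}
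\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\holim}{holim}

\title[Twisted CCC for complex varieties]{The twisted coherent-constructible correspondence for complex varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the smooth proper complex varieties whose derived category is a category of constructible sheaves, twisted by a B-field, with prescribed microsupport. They are the varieties whose diagonal decomposes in $K_0$. Among them are all rational surfaces and the surfaces of Barlow and Dolgachev. The proof lifts an arbitrary finite cell dg-category to a family parametrized by B-fields and realizes this family on a finite poset.
\end{abstract}
\maketitle

\section{Introduction}
The coherent-constructible correspondence describes coherent sheaves on a toric variety in terms of topology. For a smooth complete fan $\Sigma$ with character lattice $M$, it is an equivalence
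\begin{equation}\label{nccc}
\kappa_\Sigma\colon \Db(\coh X_\Sigma)\xrightarrow{\ \sim\ }\Dc(M_\R/M,\overline{\Lambda_\Sigma}),
\end{equation}
where the target consists of the constructible complexes with microsupport in a conic Lagrangian $\overline{\Lambda_\Sigma}$ built from the fan. It originates in work of Bondal \cite{Bo}, Fang--Liu--Treumann--Zaslow \cite{FLTZ} and Treumann \cite{Tr}. Kuwagaki proved it for surfaces by showing that it is invariant under toric point blow-ups \cite{Ku1}, and later in general \cite{Ku2}; see also \cite{Zh}.

We ask which other varieties have such a description. A category defined by a microsupport condition is defined over $\Q$, so a variety with moduli needs continuous parameters on the constructible side. In mirror symmetry these are supplied by a B-field, as in the work of Auroux--Katzarkov--Orlov on del Pezzo surfaces \cite{AKO}. For a real analytic manifold $W$, a class $\beta\in H^2(W,\C^*)$ and a subset $\Lambda\subset T^*W$, we write $\Dc(W,\beta,\Lambda)$ for the dg-category of $\beta$-twisted $\R$-constructible complexes with microsupport in $\Lambda$.

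\begin{definition}
A \emph{constructible model} of a dg-category $\mathcal{C}$ over $\C$ is a quasi-equivalence $\mathcal{C}\simeq\Dc(W,\beta,\Lambda)$, where $\Lambda$ is a closed conic subanalytic Lagrangian whose image in $W$ is compact. A constructible model of a variety $X$ is one of $\Db(\coh X)$.
\end{definition}

Our main result answers the question for all smooth proper complex varieties.

\begin{theorem}\label{main}
A smooth proper variety $X$ over $\C$ has a constructible model if and only if the class of the diagonal $[\OX_\Delta]$ lies in the image of
\begin{equation}\label{kunneth}
\boxtimes\colon K_0(X)\otimes K_0(X)\rightarrow K_0(X\times X).
\end{equation}
In that case one can take $W$ open in a Euclidean space and $\Lambda$ polyhedral.
\end{theorem}

No torus action, anticanonical divisor or assumption on the field of definition is needed, and $X$ need not be rational.

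\begin{corollary}\label{examples}
The following smooth projective complex varieties have constructible models:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item every variety with a full exceptional collection, in particular every rational surface;
\item every variety whose integral Chow motive is a sum of Lefschetz motives, in particular the simply connected surfaces of Dolgachev and of Barlow.
\end{enumerate}
A variety with $h^{p,q}\neq0$ for some $p\neq q$ has none.
\end{corollary}

Efimov \cite{Ef} showed that the condition on the diagonal is equivalent to the existence of a presentation of $\Db(\coh X)$ by finitely many cells. We deduce Theorem \ref{main} from the following realization theorem, in which $\Dfd(A)$ is the category of $A$-modules with finite-dimensional total cohomology.

\begin{theorem}\label{cell}
For every finite cell dg-category $A$ over $\C$, the category $\Dfd(A)$ has a constructible model with $W$ open in a Euclidean space and $\Lambda$ polyhedral.
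\end{theorem}

The difficulty is that a B-field can be varied freely, while the structure constants of $A$ are complex numbers subject to the equations $d^2=0$. We first use separability of finite field extensions to replace $A$ by a presentation which deforms over a Zariski neighbourhood in an algebraic torus (Proposition \ref{lift}). We then use the rational Hurewicz theorem to turn its cells into cells of actual spaces (Lemma \ref{realize}). Lazarev--Sylvan \cite{LS} used finite complexes in a similar way to localize wrapped Fukaya categories, and Favero--Huang \cite{FH} realized a class of path algebras by constructible sheaves. Mirrors of some non-toric varieties with a log Calabi--Yau structure are constructed in \cite{GL,HK}.

The invariance under toric point blow-ups found in \cite{Ku1} has the following counterpart for arbitrary centres.

\begin{theorem}\label{iff}
Let $\hat X$ be the blow-up of a smooth proper variety $X$ along a smooth subvariety $Z$ of codimension at least two. Then $\hat X$ has a constructible model if and only if both $X$ and $Z$ do.
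\end{theorem}

The models of Theorem \ref{main} are weaker than (\ref{nccc}) in two respects: we have no useful bound on $\dim W$, and we do not describe the tensor product. For blow-ups of toric surfaces there is a small explicit substitute if a singular base is allowed. Let $\Sigma$ be $2$-dimensional, let $T=M_\R/M$, and let $\mathbb{T}=\Hom(M,\C^*)$ be the open orbit of $X_\Sigma$. Let $Q_k$ be the join of $T$ with $k\geq1$ points, that is, the union of $k$ cones over $T$ along their base.

\begin{theorem}\label{join}
We have $H^2(Q_k,\C^*)\cong\mathbb{T}^k/\mathbb{T}$. Let $\hat X$ be the blow-up of $X_\Sigma$ at distinct points $t_1,\dots,t_k\in\mathbb{T}$, and let $\beta$ be the class of $(t_1,\dots,t_k)$. Then $\Db(\coh\hat X)$ is equivalent to the category of $\beta$-twisted constructible complexes on $Q_k$ which are locally constant on $Q_k\setminus T$ and whose restriction to $T$ has microsupport in $\overline{\Lambda_\Sigma}$.
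\end{theorem}

Section 2 translates conditions on diagrams into conditions on microsupports. Section 3 collects what we need about dg-categories. Theorem \ref{cell} is proved in Section 4, and the remaining statements in Section 5.

\section{Preliminaries on twisted sheaves}
A class $\beta\in H^2(W,\C^*)$ is represented by a gerbe, which defines a category of twisted sheaves of $\C$-vector spaces \cite[Chapter 19]{KS2}. Locally these are ordinary sheaves, and two local identifications differ by a local system of rank one. Hence constructibility and the microsupport $\ms$ of \cite{KS} make sense, and the local results of \cite{KS} apply.

We use the following combinatorial form of a gerbe.

\begin{definition}
Let $\Gamma$ be an abelian group. A \emph{$\Gamma$-poset} is a category $P$ whose objects form a finite poset, such that $P(p,q)$ is a $\Gamma$-torsor for $p\leq q$ and is empty otherwise, and such that composition is $\Gamma$-equivariant in each variable. For a commutative $\Z\Gamma$-algebra $R$, we write $RP$ for the $R$-linear category with
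\[
RP(p,q):=\Z[P(p,q)]\otimes_{\Z\Gamma}R.
\]
\end{definition}

Modules are covariant. An $RP$-module is thus a diagram on the poset which commutes up to prescribed units. On a subposet with a least or a greatest element the twisting can be trivialized.

Let $\mathsf K$ be a finite simplicial complex with vertex set $V$, regarded as the poset of its nonempty faces. Suppose that it has the structure of a $\Gamma$-poset, and fix a character $\chi\colon\Gamma\to\C^*$. These data define a gerbe on the finite space $\mathsf K$, whose twisted sheaves are the $\C\mathsf K$-modules. Pull-back along $|\mathsf K|\to\mathsf K$ identifies $\Dfd(\C\mathsf K)$ with the category of twisted constructible complexes on $|\mathsf K|$ which are locally constant on each open simplex $\sigma^\circ$. Indeed, this can be checked on open stars, where it is the untwisted statement \cite[\S8.1]{KS}.

We embed $|\mathsf K|$ in the standard way in
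\[
E:=\Big\{x\in\R^V\ \Big|\ \sum_v x_v=1\Big\}.
\]
Choose an open neighbourhood $W\subset E$ which retracts onto $|\mathsf K|$, and let $\beta$ be the class of the gerbe pulled back to $W$. We regard objects of $\Dfd(\C\mathsf K)$ as twisted complexes on $W$ supported in $|\mathsf K|$.

A \emph{cube} is a pair $(\sigma,J)$ with $\sigma\in\mathsf K$ and $J\subset V\setminus\sigma$. We write $\mu_{\sigma,J}(F)$ for the total fibre of the cubical diagram
\[
I\mapsto F(\sigma\cup I),\qquad I\subset J.
\]
Here $F(\tau):=0$ for $\tau\notin\mathsf K$, and the twisting is trivialized on the faces containing $\sigma$. We also put
\[
\Lambda_{\sigma,J}:=\Big\{\Big(x,\sum_{v\notin\sigma}\xi_v\,dx_v\Big)\ \Big|\ x\in\sigma^\circ,\ \xi_v<0\text{ for }v\in J,\ \xi_v>0\text{ for }v\notin J\Big\}.
\]

\begin{lemma}\label{cubes}
For $F\in\Dfd(\C\mathsf K)$, the set $\ms(F)$ is the union of the closures of those $\Lambda_{\sigma,J}$ for which $\mu_{\sigma,J}(F)\not\simeq0$.
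\end{lemma}
\begin{proof}
The complex $F$ is constructible for the stratification of $W$ by the coordinate hyperplanes. Hence $\ms(F)\subset\Lambda_{\mathsf K}:=\bigcup_{\sigma\in\mathsf K}T^*_{\sigma^\circ}W$ by \cite[Proposition 8.4.1]{KS}. The sets $\Lambda_{\sigma,J}$ are disjoint and open in $\Lambda_{\mathsf K}$, and the complement of their union has smaller dimension. Since $\ms(F)$ is Lagrangian \cite[Theorem 8.4.2]{KS}, it is the closure of its intersection with this union.

A covector in $\Lambda_{\sigma,J}$ is not a limit of conormals to other strata. It therefore lies in $\ms(F)$ exactly when its normal Morse datum is nonzero \cite[\S7.5]{KS}. With $\ell=\sum\xi_vx_v$, this datum is computed on the normal slice $\R^{V\setminus\sigma}$ as
\[
(\RG_{\{\ell\geq0\}}F)_0=\fib\big(F(\sigma)\to\RG(O,F)\big),\qquad O:=\{x\in\R_{\geq0}^{V\setminus\sigma}\mid\ell(x)<0\}.
\]
The sets $O\cap\{x_v>0\}$ with $v\in J$ cover $O$. For $\varnothing\neq I\subset J$, the intersection of those with $v\in I$ is convex and contains a point of the stratum $\sigma\cup I$. The homotheties towards this point with ratio in $(0,1]$ preserve the strata of the intersection. So the sections of $F$ over it are $F(\sigma\cup I)$, and the \v{C}ech complex identifies the Morse datum with $\mu_{\sigma,J}(F)$.
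\end{proof}

\begin{proposition}\label{sketch}
Let $\mathcal I$ be a set of cubes, and let $\Lambda$ be the union of the closures of the $\Lambda_{\sigma,J}$ with $(\sigma,J)\notin\mathcal I$. Then
\[
\Dc(W,\beta,\Lambda)\simeq\{F\in\Dfd(\C\mathsf K)\mid\mu_{\sigma,J}(F)\simeq0\text{ for all }(\sigma,J)\in\mathcal I\}.
\]
\end{proposition}
\begin{proof}
A complex with microsupport in $\Lambda$ is supported in $|\mathsf K|$, and it is locally constant on open simplices by \cite[Proposition 8.4.1]{KS}. So it belongs to $\Dfd(\C\mathsf K)$. Since $\Lambda$ is disjoint from $\Lambda_{\sigma,J}$ for $(\sigma,J)\in\mathcal I$, Lemma \ref{cubes} gives the claim.
\end{proof}

\section{A review of finite cell dg-categories}
Let $R$ be a commutative ring. A dg-category over $R$ is \emph{finite cell} if it has finitely many objects and is freely generated, as a graded category, by morphisms $x_1,\dots,x_m$ such that each $dx_j$ lies in the subcategory generated by $x_1,\dots,x_{j-1}$. Adjoining one generator is called \emph{attaching a cell}. It is a homotopy push-out, and up to quasi-isomorphism it depends only on the cohomology class of $dx_j$.

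A smooth proper dg-category over a field is homotopically finitely presented, and its perfect modules are exactly those with finite-dimensional cohomology \cite[\S2]{TV}. We use the following case of Efimov's analogue of Wall's finiteness theorem.

\begin{theorem}[Efimov \cite{Ef}]\label{efimov}
A smooth proper dg-category $\mathcal C$ over a field is Morita equivalent to a finite cell dg-category if and only if the class of its diagonal bimodule lies in the image of $K_0(\mathcal C)\otimes K_0(\mathcal C^{op})\to K_0(\mathcal C\otimes\mathcal C^{op})$.
\end{theorem}

For a dg-category $B$ over $R$, we write $\D(B)$ for the $R$-linear stable $\infty$-category of all $B$-modules, and $h_b:=B(b,-)$. A module is \emph{finite} if it is obtained from the $h_b$ by finitely many shifts and cones, without taking summands. For a finite module $G$ we put
\[
G^\perp:=\{F\in\D(B)\mid\RHom(G,F)\simeq0\}.
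\]
The inclusion of $G^\perp$ has a left adjoint $L$, and the $Lh_b$ are compact generators of $G^\perp$. For a ring map $R\to R'$, the base change of $G^\perp$ is $(G\otimes_RR')^\perp$. We call an object of $G^\perp$ \emph{finite} if it is isomorphic to $LH$ for a finite module $H$.

\begin{lemma}\label{finite}
The cone of a morphism between finite objects of $G^\perp$ is finite.
\end{lemma}
\begin{proof}
This is the usual argument of \cite[\S2]{Ne}. A morphism $LH'\to LH$ is the same as a morphism $H'\to LH$. The module $LH$ is obtained from $H$ by successively attaching shifts of $G$. Since $H'$ and $G$ are compact, the morphism factors through a module $H''$ obtained by attaching finitely many of them. Then $H''$ is finite, $LH''\simeq LH$, and the cone is $L\Cone(H'\to H'')$.
\end{proof}

\section{Finite cell dg-categories and B-fields}
Let $\Gamma$ be a free abelian group of finite rank and $\chi\colon\Gamma\to\C^*$ a nontrivial character. We write $R=R_\chi$ for the localization of $\Q\Gamma$ at the kernel of $\chi\colon\Q\Gamma\to\C$. Thus $R$ is a localization of $\Z\Gamma$ which contains $\Q$ and maps to $\C$. Since $\gamma-1$ is a unit of $R$ for some $\gamma\in\Gamma$, we have
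\begin{equation}\label{acyclic}
\Z\otimes^{\mathbb L}_{\Z\Gamma}R\simeq0.
\end{equation}

\begin{proposition}\label{lift}
Let $A$ be a finite cell dg-category over $\C$. There are a pair $(\Gamma,\chi)$, a finite cell dg-category $A'$ over $R=R_\chi$ and a finite $A'$-module $N$ such that
\[
\D(A)\simeq(N\otimes_R\C)^\perp\subset\D(A'\otimes_R\C).
\]
\end{proposition}
\begin{proof}
Write $A=A_0\otimes_K\C$, where $K\subset\C$ is a finitely generated field and $A_0$ is finite cell over $K$, with generators $x_1,\dots,x_m$. After enlarging $K$, choose a transcendence basis $t_1,\dots,t_r$ with $r\geq1$ and put $k=\Q(t_1,\dots,t_r)$. Write $K=k(\alpha)$ with $\alpha\neq0$, and let $f$ be the minimal polynomial of $\alpha$ over $k$. Let $\Gamma$ be free on $t_1,\dots,t_r,\lambda$, with $\chi(t_i)=t_i$ and $\chi(\lambda)=\alpha$. Then
\[
R=k[\lambda]_{(f)},
\]
and its residue field is $K$. For a dg-algebra $B$, let $\underline B$ be the dg-category with the same objects as $A_0$, with $B$ as the endomorphisms of each object, and with no other morphisms.

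\subsection*{Step 1 (Making the cells free over $k$)}
As a graded $k$-linear category, $A_0$ is the tensor category over $\underline K$ of the bimodules $Kx_j$. Since $K/k$ is separable, there is a splitting of $K$-bimodules
\[
K\otimes_kK\cong K\oplus I,
\]
whose first component is the multiplication. For each $j$, adjoin freely over $\underline K$ a copy of $I$ with the same source, target and degree as $x_j$, and with zero differential. Call the resulting $k$-linear dg-category $A^+$.

The bimodule $Kx_j\oplus I$ is free on the element $y_j$ corresponding to $1\otimes1$. Moreover $dy_j=dx_j$ lies in the subcategory generated by $\underline K$ and $y_1,\dots,y_{j-1}$. Hence $A^+$ is obtained from $\underline K$ by attaching $m$ cells over $k$.

\subsection*{Step 2 (Replacing $K$ by a finite cell algebra)}
Let
\[
B:=k\langle v,\xi\rangle,\qquad\deg v=0,\quad\deg\xi=-1,\quad d\xi=f(v).
\]
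It lies in nonpositive degrees, and $H^0(B)=K$ via $v\mapsto\alpha$. The map $B\to K$ has a section in the homotopy category of dg-algebras over $k$. Indeed, the obstructions to lifting a section through the Postnikov tower of $B$ lie in the groups $HH^{i+2}(K,H^{-i}(B))$, which vanish because $K$ is separable.

Using this section, form the homotopy push-out
\[
A_1:=A^+\sqcup_{\underline K}\underline B.
\]
By Step 1, it is obtained from $\underline B$ by attaching $m$ cells, so we may take it to be finite cell over $k$. Each object $a$ has an endomorphism $v_a$ coming from $v$. We define
\[
g(v,\lambda):=\frac{f(v)-f(\lambda)}{v-\lambda}\in k[v,\lambda],
\]
and
\[
A':=A_1\otimes_kR,\qquad N:=\bigoplus_a\Cone\big(g(v_a,\lambda)\colon h_a\to h_a\big).
\]

\subsection*{Step 3 (The fibre at $\lambda=\alpha$)}
We use a subscript $K$ for $-\otimes_kK$, and put $g=g(v,\alpha)$, so that $f=(v-\alpha)g$. The category $(N\otimes_RK)^\perp$ is the category of modules over the derived localization of $A_{1,K}$ at the $g(v_a,\alpha)$. This localization is the homotopy push-out
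\begin{equation}\label{pushout}
A^+_K\sqcup_{\underline{K\otimes_kK}}\underline{B_K[g^{-1}]}.
\end{equation}
The algebra $B_K[g^{-1}]$ is obtained from $K[v,g^{-1}]$ by attaching a cell along $(v-\alpha)g$, or equivalently along $v-\alpha$. We may attach this cell before inverting $g$. Attaching it to $K[v]$ gives $K$, where $g$ becomes the unit $f'(\alpha)$. Hence $B_K[g^{-1}]\simeq K$. The resulting map $K\otimes_kK\to K$ sends $\alpha\otimes1$ to $\alpha$, so it is the multiplication.

Since $A^+_K$ is obtained from $\underline{K\otimes_kK}$ by attaching cells, (\ref{pushout}) is computed by the strict push-out along the multiplication. This is freely generated over $\underline K$ by the $y_j$. The dg-functor $A^+_K\to A_0$ which kills the copies of $I$ extends the multiplication and sends $y_j$ to $x_j$. It therefore identifies (\ref{pushout}) with $A_0$. Extending scalars from $K$ to $\C$ completes the proof.
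\end{proof}

We next realize $N^\perp$ on a $\Gamma$-poset. Let $P$ be a $\Gamma$-poset. A \emph{poset over $P$} is an ordinary finite poset $Y$ with a functor $\phi\colon Y\to P$. For $p\in P$, the comma category
\[
Y_p:=\{(y,a)\mid y\in Y,\ a\in P(\phi(y),p)\}
\]
is a poset on which $\Gamma$ acts freely with finite quotient. We identify posets with their order complexes, and define an $RP$-module by
\[
C(Y)(p):=C_*(Y_p;\Z)\otimes_{\Z\Gamma}R.
\]
Its term of homological degree $i$ is $\bigoplus_{y_0<\dots<y_i}h_{\phi(y_i)}$. Hence it is finite, and
\begin{equation}\label{holim}
\RHom(C(Y),F)\simeq\holim_Y\phi^*F.
\end{equation}

\begin{lemma}\label{realize}
For every finite $RP$-module $G$, there are a poset $Y$ over $P$ and an integer $d$ such that $C(Y)\simeq G[d]$.
\end{lemma}
\begin{proof}
We first explain how to attach a cell to $Y$. Let $p\in P$, and take a map from the sphere $S^{i-1}$ to $Y_p$, where $i\geq0$. By simplicial approximation, its homotopy class is represented by an order-preserving map
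\[
e\colon S\to Y_p,\qquad e(s)=(y(s),a(s)),
\]
where $S$ is the face poset of a triangulation of the sphere. Put $Y':=Y\sqcup S\sqcup\{o\}$, with the additional relations
\[
y<s\ \text{ if }y\leq y(s),\qquad o<s\ \text{ for all }s\in S.
\]
Extend $\phi$ by sending $S\sqcup\{o\}$ constantly to $p$, and by sending $y<s$ to $a(s)\circ\phi(y\leq y(s))$. This is a functor because $e$ preserves the order.

For $q\in P$, the poset $Y'_q$ is the union of $Y_q$ and one copy of $S\sqcup\{o\}$ for each $u\in P(p,q)$. The copy of $S$ forms a mapping cylinder of $u_*\circ e$, and $o$ forms a cone over $S$. Thus $Y'_q$ is obtained from $Y_q$, up to homotopy, by attaching one $i$-cell along each $u_*\circ e$. This description is natural in $q$. For $i\geq2$ it gives
\begin{equation}\label{attach}
C(Y')\simeq\Cone\big(h_p[i-1]\xrightarrow{[e]}C(Y)\big),
\end{equation}
where $[e]\in H_{i-1}(C(Y)(p))$ is the Hurewicz class.

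Next we construct a poset $Y^0$ over $P$ with all $Y^0_p$ contractible. Start from the empty poset, and treat the elements $p$ in a linear order extending that of $P$. The current $Y_p$ is a free $\Gamma$-complex with finite quotient. The mapping cylinder of an equivariant cellular map $Y_p\to\Gamma\otimes\R$ is contractible, and it is obtained from $Y_p$ by attaching finitely many free $\Gamma$-cells. We attach the corresponding cells at $p$ by the construction above. This does not change $Y_q$ for any $q$ treated earlier. By (\ref{acyclic}), the result satisfies $C(Y^0)\simeq0$.

Since $RP$ is concentrated in degree zero, $G$ is represented by a bounded complex of finite sums of the $h_p$. After a shift, we may assume that its terms lie in homological degrees from $b$ to $2b-1$ for some $b\geq3$. Adding one summand at a time in increasing degree, we obtain modules $0=G^0,G^1,\dots,G^l=G$ with
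\[
G^{j+1}=\Cone\big(z\colon h_p[i-1]\to G^j\big),\qquad b\leq i\leq2b-1,
\]
where $p$, $i$ and $z$ depend on $j$.

Suppose that $C(Y^j)\simeq G^j$, where $Y^j$ is obtained from $Y^0$ by attaching cells of dimension at least $b$. Then $Y^j_p$ is $(b-1)$-connected. Since $R$ is flat over $\Z\Gamma$, we have
\[
z\in H_{i-1}(Y^j_p;\Z)\otimes_{\Z\Gamma}R.
\]
As $R$ is a localization of $\Z\Gamma$, some unit multiple of $z$ comes from an integral homology class. Since $i-1\leq2b-2$, the rational Hurewicz theorem \cite{KK} shows that a nonzero integer multiple of that class is represented by a map $e$ from a sphere. So $[e]$ is a unit multiple of $z$. Attach a cell along $e$ to obtain $Y^{j+1}$. Then $C(Y^{j+1})\simeq G^{j+1}$ by (\ref{attach}), and the lemma follows by induction.
\end{proof}

For a poset $Y$ over $P$, we define a $\Gamma$-poset $P_Y:=P\sqcup Y\sqcup\{c\}$ which contains $P$ as a full subcategory. Its other nonempty morphism sets are
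\[
P_Y(p,y)=P(p,\phi(y)),\qquad P_Y(y,y')=\Gamma\ \ (y\leq y'),\qquad P_Y(c,y)=P_Y(c,c)=\Gamma.
\]
Compositions $p\to y\to y'$ are defined by $\phi$. We write $\epsilon_y\colon\phi(y)\to y$ for the morphism given by the identity of $\phi(y)$.

\begin{lemma}\label{cylinder}
The category of $RP_Y$-modules which invert all the $\epsilon_y$ is equivalent to the category of triples
\[
F\in\D(RP),\qquad U\in\D(R),\qquad U\to\holim_Y\phi^*F.
\]
Here $F$ is the restriction to $P$, and $U$ is the value at $c$.
\end{lemma}
\begin{proof}
The inclusion $P\subset P\sqcup Y$ has a right adjoint which sends $y$ to $\phi(y)$, with counit $\epsilon_y$. Hence the modules on $P\sqcup Y$ inverting the $\epsilon_y$ are exactly the left Kan extensions of modules $F$ on $P$, and they restrict to $\phi^*F$ on $Y$. The element $c$ is minimal, and the elements above it are those of $Y$. So an extension to $c$ is a cone over the diagram $\phi^*F$.
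\end{proof}

A \emph{presentation} of an $R$-linear category $\cD$ is an $R$-linear equivalence $\cD\simeq G^\perp\subset\D(RP)$, where $P$ is a $\Gamma$-poset and $G$ is a finite module. It determines a notion of finite object in $\cD$. If $LH$ is a finite object, then its orthogonal in $\cD$ has the presentation $(G\oplus H)^\perp$, and the localization functor preserves finite objects.

\begin{proposition}\label{present}
Let $A'$ be a finite cell dg-category over $R$. Then $\D(A')$ has a presentation in which all the $h_a$ are finite objects. Consequently, $N^\perp$ has a presentation for every finite $A'$-module $N$.
\end{proposition}
\begin{proof}
The second claim follows from the first and Lemma \ref{finite}. We prove the first by induction on the number of cells. If there are none, we take a discrete poset and $G=0$.

Suppose that $\D(A')\simeq G^\perp\subset\D(RP)$ is such a presentation. Let $A''$ be obtained by attaching a cell along a cocycle $z\in A'(a,a')$ of degree $m$. Put $C:=\Cone(z\colon h_{a'}[-m]\to h_a)$, so that
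\[
\RHom(C,F)=\fib\big(F(z)\colon F(a)\to F(a')[m]\big).
\]
An $A''$-module is an $A'$-module $F$ together with a nullhomotopy of $F(z)$, that is, a section of $\RHom(C,F)\to F(a)$. Let $\cD$ be the category of triples
\[
F\in\D(A'),\qquad U\in\D(R),\qquad U\to\RHom(C,F).
\]
Then $\D(A'')$ is the full subcategory of $\cD$ on which the composite $U\to F(a)$ is invertible.

The object $C$ is finite by Lemma \ref{finite}. By Lemma \ref{realize}, a shift of it has the form $LC(Y)$. By (\ref{holim}) and Lemma \ref{cylinder}, the category $\cD$ is therefore equivalent to the category of $RP_Y$-modules which invert the $\epsilon_y$ and whose restriction to $P$ lies in $G^\perp$. These conditions express orthogonality to finitely many finite modules, so they give a presentation of $\cD$.

The functors $U$ and $F(a)$ on $\cD$, for all objects $a$, are corepresented by finite objects. For the first we use a shift of $h_c$. For the others we use the left Kan extensions of finite $RP$-modules which corepresent them on $\D(A')$. By Lemma \ref{finite}, the invertibility of $U\to F(a)$ is orthogonality to a finite object. This gives the required presentation of $\D(A'')$.
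\end{proof}

\begin{proof}[Proof of Theorem \ref{cell}]
By Propositions \ref{lift} and \ref{present}, there are a pair $(\Gamma,\chi)$, a $\Gamma$-poset $P$ and a finite $RP$-module $G$ with
\[
\D(A)\simeq(G\otimes_R\C)^\perp\subset\D(\C P).
\]
By Lemma \ref{realize}, we may assume that $G=C(Y)$. By (\ref{holim}) and Lemma \ref{cylinder}, the category $\D(A)$ is then equivalent to the category of $\C P_Y$-modules $F$ such that
\begin{enumerate}[label=(\alph*)]
\item $F(\epsilon_y)$ is invertible for all $y\in Y$,
\item $F(c)\simeq0$,
\item $F(c)\to\holim_YF$ is invertible.
\end{enumerate}

Let $\mathsf K$ be the order complex of $P_Y$, with vertex set $V=P_Y$. We make it a $\Gamma$-poset by pull-back along $\max\colon\mathsf K\to P_Y$. Then $\max^*$ identifies $\D(\C P_Y)$ with the category of $\C\mathsf K$-modules $F$ such that
\begin{enumerate}[label=(\alph*),start=4]
\item $F(\sigma)\to F(\sigma\cup\{v\})$ is invertible whenever these two chains have the same maximum.
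\end{enumerate}
To see this, note that the left Kan extension of $F$ has as its value at $p$ a homotopy colimit over $\{\sigma\mid\max\sigma\leq p\}$. The subposet $\{\sigma\mid\max\sigma=p\}$ is cofinal, because its inclusion has the left adjoint $\sigma\mapsto\sigma\cup\{p\}$. It also has the least element $\{p\}$. Under (d) the colimit is therefore $F(\{p\})$, and the unit and the counit are invertible.

Each of (a)--(d) is the vanishing of some $\mu_{\sigma,J}$. The respective cubes are
\[
(\{\phi(y)\},\{y\}),\qquad(\{c\},\varnothing),\qquad(\{c\},V\setminus\{c\}),\qquad(\sigma,\{v\}).
\]
For the third one, the faces containing $c$ are the unions of $\{c\}$ with chains of $Y$. So its total fibre is the total complex of
\[
F(c)\to\prod_{y_0}F(y_0)\to\prod_{y_0<y_1}F(y_1)\to\cdots,
\]
which is the fibre of the map in (c).

We have identified $\D(A)$ with the subcategory of $\D(\C\mathsf K)$ defined by a set $\mathcal I$ of cubes. The functors $F\mapsto F(\sigma)$ are corepresented by a finite set of compact generators of this category, and so are the evaluations at the objects of $A$. Either set generates the other by cones, shifts and summands. Hence the two notions of finite-dimensionality agree, and Proposition \ref{sketch} gives $\Dfd(A)\simeq\Dc(W,\beta,\Lambda)$.
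\end{proof}

\section{Proofs of the main results}
We call a smooth proper dg-category \emph{decomposable} if its diagonal satisfies the condition of Theorem \ref{efimov}. For $\Db(\coh X)$, this says that $[\OX_\Delta]$ is in the image of (\ref{kunneth}).

\begin{lemma}\label{sod}
Let $\mathcal C=\langle\mathcal C_1,\dots,\mathcal C_l\rangle$ be a semi-orthogonal decomposition of a smooth proper dg-category. Then $\mathcal C$ is decomposable if and only if all the $\mathcal C_i$ are.
\end{lemma}
\begin{proof}
The composite of an exterior product of perfect modules with a perfect bimodule, on either side, is again such an exterior product. Let $\iota_i$ and $\pi_i$ be the inclusions and the projections. The lemma follows from the identities
\[
[\mathrm{id}_{\mathcal C}]=\sum_i[\iota_i\circ\mathrm{id}_{\mathcal C_i}\circ\pi_i],\qquad[\mathrm{id}_{\mathcal C_i}]=[\pi_i\circ\mathrm{id}_{\mathcal C}\circ\iota_i]
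\]
between classes of bimodules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Db(\coh X)$ is decomposable. By Theorem \ref{efimov}, it is equivalent to $\Perf(A)$ for a finite cell dg-category $A$. As $A$ is smooth and proper, we have $\Perf(A)=\Dfd(A)$. Theorem \ref{cell} gives the model.

Conversely, suppose that $\Db(\coh X)\simeq\Dc(W,\beta,\Lambda)$. By \cite[\S\S8.2--8.4]{KS}, there is a triangulation of $W$ such that the image of $\Lambda$ is a subcomplex $\mathsf K$ and all objects of $\Dc(W,\beta,\Lambda)$ are locally constant on open simplices. The complex $\mathsf K$ is finite by compactness. Let $\mathcal E$ be the category of all twisted constructible complexes supported in $|\mathsf K|$ which are locally constant on open simplices. It is proper, and the extensions by zero of rank one sheaves on the open simplices form a full exceptional collection. Thus $\mathcal E$ is smooth and decomposable. Its full subcategory $\Db(\coh X)$ is smooth and proper, hence admissible. By Lemma \ref{sod}, it is decomposable.
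\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
Part (1) follows from Lemma \ref{sod}, and rational surfaces have full exceptional collections by \cite{Or}.

If the integral motive of $X$ is a sum of Lefschetz motives, then $\mathrm{CH}(X)\otimes\mathrm{CH}(X)\to\mathrm{CH}(X\times X)$ is surjective. Chow groups surject onto the graded pieces of the filtration of $K_0$ by codimension, compatibly with exterior products. Hence (\ref{kunneth}) is surjective. By \cite[\S2]{GO}, this applies to a surface with $p_g=q=0$ and torsion-free Picard group which satisfies Bloch's conjecture. That conjecture is proved in \cite{BKL} for Dolgachev surfaces and in \cite{Vo} for Barlow surfaces.

Finally, if $X$ has a model, then the cohomology class of the diagonal is a sum of exterior products of algebraic classes. So all the cohomology of $X$ is algebraic, and $h^{p,q}=0$ for $p\neq q$.
\end{proof}

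\begin{proof}[Proof of Theorem \ref{iff}]
By \cite{Or}, the category $\Db(\coh\hat X)$ has a semi-orthogonal decomposition into $\Db(\coh X)$ and $\operatorname{codim}Z-1$ copies of $\Db(\coh Z)$. Apply Lemma \ref{sod} and Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{join}]
Let $p\colon M_\R\to T$ be the projection. The dg-functor (\ref{nccc}) is the restriction of a functor which sends the structure sheaf of $\mathbb T$ to $p_!\C_{M_\R}[2]$, and multiplication by characters to deck transformations \cite{Tr}, \cite[\S3]{Ku1}. The Koszul resolution of a point $t\in\mathbb T$ therefore gives
\[
\kappa_\Sigma(\OX_t)\simeq\mathcal L_t[2],\qquad\mathcal L_t:=p_!\C_{M_\R}\otimes_{\C[M]}\C_t.
\]
The map $t\mapsto\mathcal L_t$ identifies $\mathbb T$ with $H^1(T,\C^*)$.

Cover $Q_k$ by the complement $U_0$ of the cone points and by the open cones $U_1,\dots,U_k$. The set $U_0$ deformation retracts onto $T$, the other $U_i$ are disjoint and contractible, and $U_0\cap U_i\cong T\times(0,1)$. The Mayer--Vietoris sequence gives $H^2(Q_k,\C^*)\cong\mathbb T^k/\mathbb T$. A $\beta$-twisted complex consists of complexes $F_i$ on $U_i$, for $0\leq i\leq k$, with isomorphisms $F_0\simeq\mathcal L_{t_i}\otimes F_i$ on the overlaps.

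Let $\iota\colon T\to Q_k$ be the inclusion. For $i\geq1$, let $S_i$ be the extension by zero of $\C_{U_i}[3]$. The $S_i$ are exceptional and mutually orthogonal. The decomposition of $Q_k$ into $T$ and its complement gives the category in the theorem a semi-orthogonal decomposition
\[
\big\langle\iota_*\Dc(T,\overline{\Lambda_\Sigma}),\,S_1,\dots,S_k\big\rangle.
\]
Near $T$, the closure of $U_i$ is a collar $T\times[0,1)$, so $\iota^!S_i\simeq\mathcal L_{t_i}[2]$. Hence
\begin{equation}\label{glue}
\RHom(\iota_*\kappa_\Sigma(F),S_i)\simeq\RHom(F,\OX_{t_i}),
\end{equation}
naturally in $F\in\Db(\coh X_\Sigma)$.

Let $\pi\colon\hat X\to X_\Sigma$ be the blow-up, with exceptional curves $E_i$. By \cite{Or}, we have
\[
\Db(\coh\hat X)=\big\langle\pi^*\Db(\coh X_\Sigma),\,\OX_{E_1},\dots,\OX_{E_k}\big\rangle.
\]
The $\OX_{E_i}$ are exceptional and mutually orthogonal, and $\RHom(\pi^*F,\OX_{E_i})$ is the right-hand side of (\ref{glue}). The first components of the two decompositions are equivalent by Kuwagaki's theorem \cite{Ku1}. A pretriangulated dg-category with a semi-orthogonal decomposition is determined by its components and its gluing bimodule \cite[\S3]{Or2}, so the two categories are equivalent.
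\end{proof}

\end{document}
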